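\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Dynamics of coupled-barrier diffusion: a sharp criterion for the adiabatic jump of oxygen in silicon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calculations of oxygen migration in silicon identify the activation energy with the height $E$ of a static energy ridge. This step needs justification, because oxygen has a local mode that cannot radiate into a harmonic lattice. We derive the classical low-temperature jump rate of an anharmonic defect moving through an infinite harmonic crystal, with a vibrational lifetime $\tau=e^{g/k_BT}$ imposed by random collisions. The rate equals an explicit integral over the ridge, prefactor included, whenever $g<\varepsilon-h$. Here $\varepsilon$ is the energy radiated in one jump and $h$ is the largest barrier inside a site. The same integral bounds the diffusion constant from below, and gives it exactly for sufficiently small $g$. The threshold is sharp: beyond it, harmonic energy sheets give a jump activation energy greater than $E$. For a two-coordinate model this energy is exactly $E+E(\sqrt g-\sqrt\varepsilon)^2/(E-\varepsilon)$.
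\end{abstract}
\maketitle

An oxygen atom dissolved in silicon sits in a Si-Si bond. It migrates by jumping a distance $d=1.92$~\AA\ to one of the six adjacent bonds. At high temperatures the jumps are observed through the diffusion constant $D$. At low temperatures they are observed through the decay of stress-induced dichroism, which measures the correlation function $C(t)$ of the bond orientation. Independent jumps at a rate $\Gamma$ to each neighbor give~\cite{corbett}
\begin{equation}
D=\Gamma d^2,\qquad C(t)=e^{-8\Gamma t}. \label{walk}
\end{equation}
Data of both kinds fit one activation energy, $2.53$ eV~\cite{data}.

Early theory disagreed on whether this number is a static barrier at all. Needels et al.~\cite{needels} calculated $1.8$ eV and ascribed the remainder to dynamical effects. Ramamoorthy and Pantelides~\cite{rp} (RP) showed that the O atom and the central Si atom face coupled barriers, with two energy sheets meeting in a cusped ``saddle ridge.'' They concluded that the jump is adiabatic, and took the typical ridge height, $2.5$ eV, as the activation energy. Later searches for the minimum-energy path gave $2.3$ to $2.7$ eV, depending on the functional~\cite{binder}, and then $2.54$ eV at an asymmetric saddle point~\cite{colleoni}.

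These static calculations presuppose transition-state theory~\cite{vineyard}, so they cannot decide the dynamical question. General rate theory does not settle it either. Prompt recrossings are well understood~\cite{toller,gh}. Turnover theory~\cite{turnover} predicts the transition-state rate when the reaction coordinate loses much more than $k_BT$, but it regards the lost energy as gone. A proof of the rate formula for inertial motion exists for finitely many coordinates with fixed friction on each~\cite{lrs}. Oxygen, however, has a stretching mode at $1136$ cm$^{-1}$, more than twice the highest phonon frequency. Such a mode is not damped by a harmonic lattice~\cite{plyukhin}, and the energy it retains can drive the atom back over the ridge long after a jump.

In this paper we determine when the static ridge gives the true rate. The deciding quantity is the energy that one jump sends to infinity as sound. We derive the rate, with its prefactor, for any number of coupled atoms and for lifetimes that may be exponentially long. Cusps, flat cusped ridges, asymmetric saddles and undamped local vibrations are all allowed. We then show that the range of lifetimes cannot be enlarged, and solve a two-coordinate model beyond it. The results are analytic and refer to classical motion as $T\to0$. We report no new total-energy calculations.

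We use mass-weighted coordinates, set $k_B=1$ and $\beta=1/T$, and measure time in vibrational periods. Configuration space is divided into symmetry-equivalent cells, one for each bond, or site. Their boundaries form the ridge $\Sigma$. Each site has a core, consisting of the O atom and any fixed number of Si atoms, with coordinates $q\in\mathbb R^n$ and momenta $p$. While the O atom is at that site or a neighboring one, $q$ determines the cell, and
\begin{equation}
H=\tfrac12|p|^2+U(q)+\tfrac12|\dot y|^2+\tfrac12|\Omega y-Bq|^2 . \label{ham}
\end{equation}
Here $y$ describes the infinitely many remaining atoms, $\Omega>0$ is their bounded frequency matrix, and $B$ is a bounded coupling. Thus $U$ is the relaxed energy hypersurface. It is continuous, has minimum zero and grows quadratically. On each cell it equals a smooth sheet with bounded second and third derivatives~\cite{foot1}.

Solving for $y$ from any reference time $s$ gives the exact equations~\cite{gle}
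\begin{align}
\ddot q(t)&=-\nabla U(q(t))-\int_s^t K(t-r)p(r)\,dr+\xi_s(t), \label{gle}\\
\xi_s(t)&=\xi_{s'}(t)-\int_{s'}^{s}K(t-r)p(r)\,dr, \label{xi}
\end{align}
with $K(t)=B^{\mathsf T}\cos(\Omega t)B$. In equilibrium, $q(s)$, $p(s)$ and the function $\xi_s$ are independent, and $\xi_s$ is Gaussian with covariance $TK(t-t')$. We do not assume that $K$ decays.

Relaxation processes omitted from Eq.~(\ref{ham}) are represented by strong collisions~\cite{bgk} at Poisson times, with mean spacing $\tau$. A collision leaves the core of the occupied site in place. It redraws all momenta, and all other positions, from their conditional equilibrium distribution. The Newtonian motion between collisions will be called a flight. We define $D$ as the limit of the mean squared displacement after $N$ flights, divided by $6N\tau$.

Three energies enter the result. The first is $E=\min_\Sigma U$. We assume that each point $q_*$ where it is attained lies on a smooth interface between two adjacent sites, with normal $\hat n$, and is of one of two kinds. At a \emph{cusp}, $U$ falls with nonzero slope on both sides; such points may form a continuum. At a \emph{saddle}, $U$ is smooth and stationary, and its Hessian $M$ has one negative eigenvalue and is positive definite along $\Sigma$. The crystal then has a single unstable mode, with growth rate $\lambda$. For adjacent sites $i,j$ we define
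\begin{equation}
\Gamma=\Big(\frac{T}{2\pi}\Big)^{1/2}\,
\frac{\int_{\Sigma_{ij}}\kappa\,e^{-\beta U}\,d\Sigma}{\int_{{\rm cell}\ i}e^{-\beta U}\,dq}
=e^{-\beta E+o(\beta)} . \label{rate}
\end{equation}
Here $\kappa=\lambda|\hat n\cdot M^{-1}\hat n|^{1/2}$ in a small neighborhood of each saddle, and $\kappa=1$ elsewhere. For a nondegenerate minimum and saddle this is Vineyard's formula.

The second energy, $h$, is the largest barrier inside a site. Fix one equilibrium configuration in the cell. From any $q$ in the cell with $U(q)<E$, take the path within the cell to that configuration that rises least above $U(q)$. Then $h$ is the supremum of these rises.

The third energy refers to the zero-temperature trajectories that leave a point $q_*$, which we call \emph{descents}. At a cusp the relaxed crystal is released from rest at $t=0$, on either side. At a saddle the two descents emerge along the unstable mode from $t=-\infty$. A descent with core velocity $\bar p(t)$ radiates the energy
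\begin{equation}
\sup_\phi\ \frac12\Big(\int k\cdot\bar p\,dt\Big)^2,\qquad k=K*\phi,\quad \int\phi\cdot k\,dt=1, \label{eps}
\end{equation}
where $k$ and $(1+|t|)\phi$ must be integrable. Each $\phi$ labels a normalized phonon packet that passes the core and departs, and $-\int k\cdot\bar p\,dt$ is the amplitude that the descent gives it. Let $\varepsilon\le E$ be the infimum of Eq.~(\ref{eps}) over all descents. A descent could return to $\Sigma$ only by recovering all its energy, and we would then count it as radiating nothing. We assume $\varepsilon>h$, which excludes this. The remaining energy may stay in the core indefinitely.

Our first result is the following. \emph{Let $\tau/\ln\beta\to\infty$ and $\tau\le e^{\beta g}$, with $g<\varepsilon-h$. Then, with $\Gamma$ given by Eq.~(\ref{rate}) and $t$ of order $1/\Gamma$,}
\begin{equation}
C(t)=e^{-8\Gamma t}+o(1),\qquad D\ge[1-o(1)]\,\Gamma d^2 . \label{main}
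\end{equation}
\emph{There is a constant $g_0>0$ such that $D=[1+o(1)]\Gamma d^2$ if also $g<g_0$. For $\tau=e^{\beta g}$ with any $g>0$,}
\begin{equation}
-T\ln D\le E+\max(0,\,g-\varepsilon+h)+o(1). \label{all}
\end{equation}

The derivation has five steps. Throughout, $\delta>0$ is arbitrarily small, and $c,c'$ are positive constants, independent of $T$, that may change from line to line.

The first step shows that a trajectory starting close to $q_*$ follows a descent. Put $x=q-q_*$, and define the size of the state at time $s$ by
\[
S=\max\Big\{|x|,\ |p|,\ \sup_t\frac{|\xi_s(t)|}{1+|t-s|}\Big\}.
\]
Near a saddle, write the coordinate of the unstable mode as $a_++a_-$ and its velocity as $\lambda(a_+-a_-)$. Then
\begin{equation}
\dot a_\pm=\pm\lambda a_\pm+O(|x|^2),\qquad H=E-2\lambda^2a_+a_-+H_{\rm st}+O(|x|^3), \label{normal}
\end{equation}
where $H_{\rm st}\ge0$ is the harmonic energy of the stable modes. A \emph{launch} is an instant at which $S\le\rho$ and either the core crosses $\Sigma$ near a cusp, or $|a_+|\ge S^{4/3}$ near a saddle. Its delay $\theta$ is zero at a cusp and $\lambda^{-1}\ln(1/|a_+|)$ at a saddle. We claim that, for any fixed $t_*$, the position and velocity follow a descent delayed by $\theta$ for a time $\theta+t_*$. The error tends to zero uniformly as $\rho\to0$.

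At a cusp the normal acceleration points away from $\Sigma$ and is bounded below. The trajectory therefore stays on the sheet it has entered for a fixed short time. After that time the descents keep a positive distance from $\Sigma$ up to $t_*$. Gronwall's inequality for Eq.~(\ref{gle}) on this sheet proves the claim.

At a saddle, let $b$ be the core part of the normalized unstable mode. Equation~(\ref{ham}) gives $b\cdot Mb\le-\lambda^2$, so $b$ is not tangent to $\Sigma$, and we take $\hat n\cdot b>0$. The linear response of the core is $\chi(t)=bb^{\mathsf T}e^{\lambda t}/2\lambda+O(1+t)$. With the launch at $t=0$ and the nonlinear force $F_2(x)=O(|x|^2)$,
\[
x=\dot\chi\,x(0)+\chi\,p(0)+\chi*[Kx(0)+\xi_0+F_2(x)].
\]
The terms without $F_2$ add up to $a_+be^{\lambda t}+O(S(1+t)^3)$. The descents solve
\[
\bar x(t)=\pm be^{\lambda t}+\int_{-\infty}^t\chi(t-r)F_2(\bar x(r))\,dr ,
\]
which is a contraction on functions of order $e^{\lambda t}$ for $t\le-t_1$, with $t_1$ large. Choose the sign of $a_+$, and put $z(t)=|x(\theta+t)-\bar x(t)|$. For small $S$ and $-\theta\le t\le-t_1$,
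\[
z(t)\le S^{8/9}+c|a_+|e^{\lambda t}+c\int_{-\theta}^te^{\lambda(t-r)}\,[e^{\lambda r}+z(r)]\,z(r)\,dr .
\]
Insert the bound $z\le2S^{8/9}+S^{1/3}e^{\lambda t}$ and use $e^{\lambda\theta}\le S^{-4/3}$. The integral is then at most $c'e^{\lambda t}(\theta S^{8/9}+S^{4/9}+S^{1/3}e^{-\lambda t_1})$. Since $|a_+|\le cS$, the bound is strictly improved, and so it holds by continuity. The velocity obeys the same estimate up to a constant. Gronwall's inequality covers the remaining interval $[-t_1,t_*]$.

The second step contains the main idea. \emph{A packet that has left the core records the jump, yet it is statistically independent of the core.} A later excursion of the core must therefore be paid for in addition to the packet~\cite{foot2}. Consider a launch whose delay ends in a given interval of length $\ell\ge1$. Suppose that $U$ reaches a level $u\le E$ at a time between $t_*$ and $L\ge\ell$ after the end of the delay. We show that the equilibrium probability of this combination is at most
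\begin{equation}
\ell L\,e^{-\beta(u+\varepsilon-\delta)} . \label{witness}
\end{equation}
Only the motion in a site and its neighbors is involved. We may therefore continue $U$ to a nonnegative confining function and use Eq.~(\ref{ham}) everywhere.

The amplitude at time $s$ of the packet centered at time $t$ is
\[
A_t(s)=\int\phi(r-t)\cdot\xi_s(r)\,dr=A_t(s')-\int_{s'}^sk(r-t)\cdot p(r)\,dr,
\]
by Eq.~(\ref{xi}). For fixed $t$ and $s$ it is Gaussian with variance $T$, and it is independent of $q(s)$. Fix a small $\eta>0$. The descents form a compact family with bounded velocities. Hence finitely many packets suffice for each descent to give one of them an amplitude above $\sqrt{2\varepsilon}-\eta$.

Take a time grid of small spacing $\Delta$, and let $t$ be the last grid point not later than the end of the delay. At the launch, $|A_t|\le cS(2+\theta)$. By the first step, $A_t(t+t_*)\ge\sqrt{2\varepsilon}-3\eta$, provided that $t_*$ is large, $\Delta$ is small, and $\rho$ is then taken small.

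Because $p$ is Maxwellian at every time, Jensen's inequality applied to $e^{\beta|p|^2/4}$ gives, for any weight $w\ge0$,
\[
{\rm Prob}\Big(\int w|p|\,dr>\eta\Big)\le2^{n/2}\exp\Big[-\frac{\beta\eta^2}{4(\int w\,dr)^2}\Big].
\]
We use this with $w=|k(r-t)|$ on $r>t+t_*$, and with $w=1$ on one grid interval. For large $t_*$ and small $\Delta$, each probability is below $e^{-3\beta E}$. There are $O(L)$ such events. If none occurs, then
\begin{equation}
A_t(s)\ge\sqrt{2\varepsilon}-4\eta\qquad\text{for all }s\ge t+t_*, \label{packet}
\end{equation}
and $U(q(s))\ge u-c\eta$ at some such grid point $s$. By independence, a given pair $(t,s)$ has both properties with probability at most
\[
\exp\{-\beta[\tfrac12(\sqrt{2\varepsilon}-4\eta)^2+u-c\eta]+o(\beta)\}.
\]
Summing over the $O(\ell L)$ pairs proves Eq.~(\ref{witness}).

The third step describes one flight. Give each site unit Gibbs weight. Crossings of the boundary of a site then occur at a mean rate $\Phi$, which is of order $\Gamma$. They are distributed with weight $|\hat n\cdot p|e^{-\beta H}$. All but a fraction $o(1)$ of them are launches with $|\hat n\cdot p|\ge T$ and, at a saddle, with $S\le T^{0.45}$ and $|a_+|\ge T^{0.6}$. For these crossings $\theta+t_*\le t_0$, where $t_0=O(\ln\beta)$.

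Two such crossings cannot occur within a time $T^2$, because the acceleration is bounded. The probability that one with a given property occurs in $[0,T^2]$ is thus $\Phi T^2$ times the fraction having that property. Set $L=\beta\tau$, and choose $u<E$ with $u+\varepsilon-E>g$. Dividing Eq.~(\ref{witness}) by $\Phi T^2$, with $\ell=t_0+1$, gives a quantity that tends to zero. Therefore all but a fraction $o(1)$ of the crossings have $U<u$, and obey Eq.~(\ref{packet}), at all lags between $t_0$ and $L$. In particular they remain in the cell of their descent.

For $j\ne i$, stationarity gives the reactive-flux identity~\cite{chandler}
\[
{\rm Prob}(j\text{ at time }t\,|\,i\text{ at time }0)=\Phi\int_0^t\big\langle\,\varsigma\,\mathbf 1\{j\text{ at lag }r\}\big\rangle\,dr .
\]
The average is over crossings of the boundary of $i$, with $\varsigma=1$ for exits and $\varsigma=-1$ for entries. At a cusp the sign of $\hat n\cdot p$ selects the descent, and we obtain the one-way flux. At a saddle the sign of $a_+$ selects it, which supplies the factor $\kappa$~\cite{foot3}. For a neighbor $j$ and $t\le L$, the right side is thus $\Gamma t[1+o(1)]+O(\Gamma t_0)$.

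Call a flight \emph{good} if it ends at a neighboring site, has $U<u$ at its end, and contains a grid point whose packet obeys the inequality of Eq.~(\ref{packet}) at its end. We also require the same of the time-reversed flight. Crossings within $t_0$ of either end have mean number $o(\Gamma\tau)$, and so do crossings in flights longer than $L$. Hence a good flight to a given neighbor has probability $\Gamma\tau[1+o(1)]$. All other changes of site have total probability $o(\Gamma\tau)$. Using once more the independence of packet and core, we also have
\begin{equation}
{\rm Prob}(\text{good}\,|\,\text{final core positions})\le\tau e^{-\beta(\varepsilon-\delta)} . \label{cond}
\end{equation}
The same holds for the initial core positions.

The fourth step passes from one flight to infinitely many. By time-reversal symmetry, the sites and core positions at successive collisions form a reversible Markov chain. For a function $F$ of these variables, let $\mathcal D(F)$ be the mean square of its change in one flight, with the four bond orientations equally likely. For a stationary reversible chain, the long-time variance is given by the variational formula~\cite{demasi}
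\begin{equation}
6D\tau=\inf_f\mathcal D(\mathbf R+f), \label{varD}
\end{equation}
where $\mathbf R$ is the position of the site and $f$ is lattice periodic and square integrable.

Next let $\psi$ be the function of bond orientation, with zero mean and unit variance, whose correlation is $C(t)$. Replace the number of collisions up to time $t$ by an independent Poisson number with the same mean. For $t$ of order $1/\Gamma$ this changes $C(t)$ by $O(\Gamma\sqrt{t\tau})=o(1)$. After this replacement $C$ is monotone, and the spectral theorem gives
\begin{equation}
1-s\int_0^\infty e^{-st}C(t)\,dt=\inf_f\Big[\langle(\psi-f)^2\rangle+\frac{\mathcal D(f)}{2s\tau}\Big]. \label{varC}
\end{equation}

We show that $f$ may be replaced by a function of the site alone. Let $J(t)$ be the root-mean-square change of $F$ in a Newtonian flight of length $t$. Stationarity gives $J(t')\le J(t)+J(t+t')$. Squaring and averaging over $t$ yields
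\begin{equation}
J(t')^2\le2(1+e^{t'/\tau})\,\mathcal D(F). \label{short}
\end{equation}

Take $t'$ small and fixed. On a compact subset of the open cell, and for bounded $\xi_0$, we have $q(t')=q+t'p+O(t'^2)$, with Jacobian close to $t'^n$. Every point within $t'^2$ of $q$ is reached with $|p|=O(t')$. Such pairs of points therefore have joint density at least $e^{-\beta[U(q)+\delta/3]}$.

Following the path argument of Ref.~\cite{holley}, cover $\{U\le u\}$ by cubes of diameter $t'^2/2$. By the definition of $h$, each cube is joined to the cube containing the equilibrium configuration by a finite chain of cubes on which $U$ rises by at most $h+\delta/3$. Let $\bar F$ be the unweighted mean of $F$ over that last cube, so that $\bar F$ depends only on the site. The Cauchy-Schwarz inequality along each chain, with Eq.~(\ref{short}), gives
\begin{equation}
\big\langle|F-\bar F|^2\,\mathbf 1\{U\le u\}\big\rangle\le e^{\beta(h+\delta)}\,\mathcal D(F). \label{poinc}
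\end{equation}

Let $\mathcal D_{\rm good}$ be the part of $\mathcal D$ due to good flights. The triangle inequality, with Eqs.~(\ref{cond}) and (\ref{poinc}) at each end of the flight, gives
\[
\mathcal D_{\rm good}(\bar F)^{1/2}\le\big[1+2e^{-\beta(\varepsilon-h-g-2\delta)/2}\big]\,\mathcal D(F)^{1/2}.
\]
The bracket tends to one because $g<\varepsilon-h$. Consequently
\begin{equation}
\mathcal D(F)\ge[1-o(1)]\,\frac{\Gamma\tau}{4}\sum_{i=1}^4\ \sum_{j\ {\rm adjacent\ to}\ i}|\bar F_j-\bar F_i|^2, \label{lower}
\end{equation}
where $i$ runs over the bonds of a primitive cell. For $F=\mathbf R+f$ the cross term vanishes, since the six jump vectors from a site sum to zero. The right side is then at least $[1-o(1)]\,6\Gamma\tau d^2$, which proves the bound on $D$ in Eq.~(\ref{main}).

In Eq.~(\ref{varC}), take $s$ of order $\Gamma$. The minimizer is bounded by $\max|\psi|$ and has $\mathcal D(f)=O(\Gamma\tau)$. Since $h+g<E$, Eq.~(\ref{poinc}) gives $\langle(f-\bar f)^2\rangle\to0$. Each bond has two neighbors of each other orientation, so Eq.~(\ref{lower}) reads $\mathcal D(f)/2\tau\ge[1-o(1)]\,8\Gamma\,{\rm Var}\bar f$. By the third step, this is an asymptotic equality for functions of the site alone. The infimum is therefore $8\Gamma/(s+8\Gamma)+o(1)$. As $C$ is monotone, convergence of its Laplace transform completes Eq.~(\ref{main}).

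Finally, average Eq.~(\ref{short}) over an exponential $t'$ of mean $\tau'\le\tau/2$. With Eq.~(\ref{varD}) this gives $\tau D(\tau)\ge\tau'D(\tau')/6$. Taking $\tau'=e^{\beta(\varepsilon-h-\delta)}$ proves Eq.~(\ref{all}) for $g\ge\varepsilon-h$, and Eq.~(\ref{main}) covers smaller $g$.

The fifth step bounds $D$ from above, for which we must control flights that visit a third site. Apart from an event of probability $\tau e^{-\beta(E+c)}$, the first crossing of a flight, if any, has $S\le\rho^2$. At a cusp this crossing is a launch. At a saddle, $S$ must grow to $\rho$ before a third site is reached. When it first does, $|a_-|=O(\rho^2)$ by Eq.~(\ref{normal}). That instant is a launch unless $|a_+|<\rho^{4/3}$.

In this exceptional case the conditions $\rho/2\le S\le2\rho$ and $|a_\pm|\le2\rho^{4/3}$ persist for a fixed time. They require the stable modes to contribute at least $\rho/3$ to $S$, which has a Gaussian tail $e^{-c\beta\rho^2}$. The terms $a_+a_-$ and $|x|^3$ in $H$ are only $o(\rho^2)$. So this case also has probability at most $\tau e^{-\beta(E+c)}$.

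After a launch, Eq.~(\ref{witness}) applies with $u=E$, and with $\ell$ and $L$ of the order of the flight length. A third site is thus visited with probability at most $\tau^2e^{-\beta(E+c)}$. The O velocity is Maxwellian, and the distance of the O atom from its site has bounded moments. Hence the $m$th moment of the displacement is $O(\tau^m)$. H\"older's inequality, with $m$ large, bounds the contribution of these flights to $\mathcal D(\mathbf R)$ by $c'\tau^4e^{-\beta(E+c/2)}$. This is $o(\Gamma\tau)$ when $g<g_0=c/6$. The choice $f=0$ in Eq.~(\ref{varD}) now gives $D\le[1+o(1)]\Gamma d^2$, and the first result is established.

The restriction on $g$ reflects a real change of mechanism. Suppose that each sheet is harmonic, so that $h=0$, and that each site has finitely many local modes besides the phonon band. Measured from a given site, the energy of any configuration splits as $E_{\rm loc}+E_{\rm band}$. A descent radiates exactly its $E_{\rm band}$~\cite{foot4}. Define
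\begin{equation}
Q(g)=\min_{\Sigma}\big[E_{\rm loc}+\max(g,E_{\rm band})\big], \label{Q}
\end{equation}
the minimum being over configurations of the crystal on the boundary of the site. Our second result is that \emph{if $\tau=e^{\beta g}$ and $Q(g)>g$, then $C(t)\to1$ for $t\le e^{\beta[Q(g)-\delta]}$.}

If the lowest point of each interface is unique, symmetry gives it $E_{\rm band}=\varepsilon$ on both sides. If it also displaces a local mode, then $\varepsilon<E$, and $Q(g)>E$ for every $g$ between $\varepsilon$ and $E$. The formula for $C(t)$ in Eq.~(\ref{main}) then fails by an exponential factor in the rate. \emph{The threshold of the first result cannot be raised.}

To derive the second result, note that a flight is harmonic until its first crossing. Its initial distribution is at most twice the Gaussian distribution of the sheet, which we use instead. The energy $\mathcal E$ of the local modes is conserved, as in Slater's theory of molecules~\cite{slater}. The band part of $q(t)$ is a stationary Gaussian process independent of $\mathcal E$.

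Let $W(t)$ be the least band energy that produces this core displacement. It is $T/2$ times a sum of at most $n$ squared standard Gaussian processes. Its maximum over a unit interval exceeds a level $u$ with probability $e^{-\beta u+o(\beta)}$ or less. If $W_{\max}$ is the maximum over the flight, both $\mathcal E$ and $\max(0,W_{\max}-g)$ therefore have tails bounded by $e^{-\beta u+o(\beta)}$. By Eq.~(\ref{Q}), a crossing requires their sum to reach $Q-g$. It thus has probability at most $e^{-\beta(Q-g)+o(\beta)}$ per flight. Multiplying by the number of flights proves the result.

Equation~(\ref{Q}) is the exact activation energy in the simplest model of coupled barriers, which has two sites $\sigma=\pm1$ and two coordinates:
\[
U=\min_{\sigma=\pm1}\tfrac12\big[(X-\sigma X_0)^2+(Y-\sigma Y_0)^2\big],\qquad 0<Y_0<X_0 .
\]
The coordinate $X$ radiates into a broad band, represented by a fixed friction and the corresponding white noise. The coordinate $Y$ is an undamped local mode of frequency $\omega$. Collisions redraw both velocities. Here $E=(X_0^2+Y_0^2)/2$, $\varepsilon=X_0^2/2$, and $C$ is the correlation function of $\sigma$. Our third result is that \emph{for $\varepsilon<g<E^2/\varepsilon$ the relaxation time is $e^{\beta Q+o(\beta)}$, where}
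\begin{equation}
Q=E+\frac{E}{E-\varepsilon}\big(\sqrt g-\sqrt\varepsilon\big)^2 . \label{exact}
\end{equation}
Precisely, $s\int_0^\infty e^{-st}C\,dt$ tends to one for $s=e^{-\beta(Q-\delta)}$ and to zero for $s=e^{-\beta(Q+\delta)}$.

The ridge is the line $X_0X+Y_0Y=0$, with points $(X,Y)=(\zeta Y_0/X_0,-\zeta)$ and height $E+E\zeta^2/2\varepsilon$. Seen from site $\sigma$,
\[
E_{\rm loc}=\tfrac12(Y_0+\sigma\zeta)^2,\qquad E_{\rm band}=\tfrac12(X_0-\sigma\zeta Y_0/X_0)^2 .
\]
For $\sigma=-1$ the minimum in Eq.~(\ref{Q}) lies at the point $\zeta_g\in(0,Y_0)$ where $E_{\rm band}=g$, and its value is Eq.~(\ref{exact}). The argument just given then proves the first limit.

For the second limit take $s=e^{-\beta(Q+\delta)}$. For each phase point $Z$, let $f(Z)=s\int_0^\infty e^{-st}\langle\sigma(t)\rangle_Z\,dt$. This function is odd under the reflection that exchanges the sites, and $|f|\le1$. We must show that $\langle\sigma f\rangle\to0$. Averaging over the evolution for a time $t$ changes $f$ by at most $2st$, so in equilibrium
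\begin{equation}
\big\langle[f(Z_t)-f(Z_0)]^2\big\rangle\le4st . \label{slow}
\end{equation}
Consider the ensemble in site $-1$ in which $X$ is thermal and $Y$ oscillates with amplitude $r$ and uniform phase. Let $G(r)$ be a median of $f$ in this ensemble. Then $-G(r)$ is a median in site $+1$.

Consider crossings from $-1$ to $+1$ with $|\zeta|\le\zeta_g+\eta$, with $v=\dot Y/\omega\in(0,\eta)$, and with $X_0\dot X+Y_0\dot Y\in(\eta,2\eta)$. The amplitudes before and after are given by
\[
r^2=(Y_0-\zeta)^2+v^2,\qquad r'^2=(Y_0+\zeta)^2+v^2 .
\]
For release from rest at zero temperature, the subsequent motion has
\[
X_0X+Y_0Y=(X_0^2-\zeta Y_0)[1-\varphi(t)]+Y_0(Y_0+\zeta)(1-\cos\omega t).
\]
Here $\varphi$ is the relaxation function of the damped oscillator, which is below one for $t>0$ and tends to zero. Both coefficients are positive. For small $\eta$, therefore, there is with probability $1-o(1)$ no further crossing and no collision for a time $O(\ln\beta)$. The same holds backward in time.

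Observe the system at lags $-t_-$ and $t_+$, each equal to a large multiple of $\ln\beta$ plus an independent uniform fraction of the period of $Y$. By the Markov property the two states are independent, given the crossing. Their distributions differ by $o(1)$ in total variation from the ensembles with amplitudes $r$ and $r'$. By the definition of a median, with probability at least $1/5$ the crossing is the only one and the two values of $f$ differ by at least $|G(r)+G(r')|$.

For small $\eta$, these crossings have flux density at least $e^{-\beta(Q+\delta/2)}$ in the variables $(\zeta,v)$. The map to $(r,r')$ is one-to-one and has Jacobian at most one. For small $w$, its image contains the strip
\[
0<r+r'-2Y_0<4w,\qquad |r-r'|<2\zeta_g+4w .
\]
Keep only these trajectories in Eq.~(\ref{slow}), with $t=t_-+t_+$, and integrate over $t$. The result is
\[
\iint_{\rm strip}|G(r)+G(r')|^2\,dr\,dr'\le c\,s\,e^{\beta(Q+\delta/2)}\ln\beta\ \to\ 0 .
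\]

Choose $w$ to divide $\zeta_g$, and let $G_j$ be the mean of $G$ between $Y_0+jw$ and $Y_0+(j+1)w$. For $|j|\le\zeta_g/w$, the last estimate gives $G_j+G_{-j}\to0$ and $G_{j+1}+G_{-j}\to0$. Starting from $j=0$, all these means tend to zero. This includes the mean over $I=(r_g,r_g+w)$, where $r_g=Y_0-\zeta_g$.

It remains to connect $I$ with thermal amplitudes. A collision takes a typical thermal state of site $-1$ to an amplitude $r\in I$ with rate density at least $\tau^{-1}e^{-\beta(r_g^2/2+\delta/2)}$. This equals $e^{-\beta(Q+\delta/2)}$, because $g+r_g^2/2=Q$. Repeat the median argument with this collision in place of the crossing, the earlier state $Z$ now being thermal. It gives $\int_I\langle[f(Z)-G(r)]^2\rangle\,dr\to0$. Thus $f\to0$ in mean square in site $-1$, and by symmetry in both sites. This proves Eq.~(\ref{exact}).

The proof exhibits a route that attains $Q$. The system reaches the ridge at $\zeta_g$, above its lowest point, and works its way to $-\zeta_g$ by repeated crossings. Avoidance of the lowest point is known for reactions with a slow, overdamped coordinate~\cite{slowmode}. Here the slow variable is instead the amplitude of a fast vibration, and the crossings themselves change it.

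These results bear on each of the earlier accounts of oxygen migration. They supply a derivation of RP's adiabatic picture, together with its prefactor and its limit of validity. They also correct the use of the typical ridge height, since Eq.~(\ref{rate}) weights the ridge by a Boltzmann factor. A patch at RP's central value of $2.2$ eV outweighs an equal patch at $2.5$ eV by a factor of about $330$ at $600$ K and $10$ at $1500$ K. At low temperature the lowest point controls the rate. This is the quantity sought in Refs.~\cite{binder,colleoni}, and its asymmetry introduces no further correction.

The second and third results show that a dynamical increase of the activation energy, as suggested by Needels et al., is possible in principle. Equation~(\ref{all}) shows what it would require. To raise $1.8$ eV to $2.5$ eV, $g$ would have to exceed $0.7$ eV, whatever the positive value of $\varepsilon-h$. As an order-of-magnitude estimate, this means a lifetime of about $10^6$ periods at $600$ K. The measured lifetime of the stretching mode is about $10$ ps at low temperature~\cite{life}, a few hundred periods. We have not calculated $\varepsilon$ or $h$ for silicon, so this conclusion remains conditional on $\varepsilon>h$. For a ridge with one lowest point up to symmetry, $\varepsilon$ requires only two zero-temperature trajectories.

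In summary, the static ridge gives the exact low-temperature jump rate as long as the vibrational lifetime is long compared with a descent and exponentially shorter than $e^{(\varepsilon-h)/k_BT}$. This holds even if most of the energy of a jump remains trapped at the defect. The limit is sharp, and in the two-coordinate model the activation energy beyond it is the height of a definite, displaced point of the ridge. For the diffusion constant we have obtained the exact value for $g<g_0$, and lower bounds for all longer lifetimes.

\begin{thebibliography}{99}
\bibitem{corbett} J. W. Corbett, R. S. McDonald, and G. D. Watkins, J. Phys. Chem. Solids {\bf 25}, 873 (1964).
\bibitem{data} M. Stavola, J. R. Patel, L. C. Kimerling, and P. E. Freeland, Appl. Phys. Lett. {\bf 42}, 73 (1983); J. C. Mikkelsen, Jr., Mater. Res. Soc. Symp. Proc. {\bf 59}, 19 (1986).
\bibitem{needels} M. Needels et al. (1991), as described in Ref.~\cite{rp}.
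\bibitem{rp} M. Ramamoorthy and S. T. Pantelides, Phys. Rev. Lett. {\bf 76}, 267 (1996); arXiv:cond-mat/9511110.
\bibitem{binder} J. F. Binder and A. Pasquarello, Phys. Rev. B {\bf 89}, 245306 (2014).
\bibitem{colleoni} D. Colleoni and A. Pasquarello, J. Phys.: Condens. Matter {\bf 28}, 495801 (2016).
\bibitem{vineyard} G. H. Vineyard, J. Phys. Chem. Solids {\bf 3}, 121 (1957).
\bibitem{toller} M. Toller, G. Jacucci, G. DeLorenzi, and C. P. Flynn, Phys. Rev. B {\bf 32}, 2082 (1985).
\bibitem{gh} R. F. Grote and J. T. Hynes, J. Chem. Phys. {\bf 73}, 2715 (1980); E. Pollak, ibid. {\bf 85}, 865 (1986).
\bibitem{turnover} V. I. Mel'nikov and S. V. Meshkov, J. Chem. Phys. {\bf 85}, 1018 (1986); E. Pollak, H. Grabert, and P. H\"anggi, ibid. {\bf 91}, 4073 (1989).
\bibitem{lrs} S. Lee, M. Ramil, and I. Seo, arXiv:2503.12610.
\bibitem{plyukhin} See A. V. Plyukhin, arXiv:2201.07694, and references therein.
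\bibitem{foot1} Cell boundaries are piecewise smooth, with polynomial growth of area. We use the standard facts of equilibrium rate theory: Newton's equations preserve the Gibbs distribution, grazing contacts with $\Sigma$ have probability zero, and the mean number of crossings is given by the flux.
\bibitem{gle} R. Zwanzig, J. Stat. Phys. {\bf 9}, 215 (1973); S. A. Adelman and J. D. Doll, J. Chem. Phys. {\bf 64}, 2375 (1976).
\bibitem{bgk} For collision models in rate theory see J. L. Skinner and P. G. Wolynes, J. Chem. Phys. {\bf 69}, 2143 (1978).
\bibitem{foot2} Outgoing waves were used to prove return to equilibrium at fixed temperature by V. Jak\v{s}i\'c and C.-A. Pillet, Acta Math. {\bf 181}, 245 (1998), building on the scattering theory of Lax and Phillips.
\bibitem{chandler} D. Chandler, J. Chem. Phys. {\bf 68}, 2959 (1978).
\bibitem{foot3} This is the factor of Ref.~\cite{gh}. With tildes for Laplace transforms at $\lambda$, the solution for $x$ gives $2\lambda a_+=b\cdot[p+(\lambda+\tilde K)x+\tilde\xi_0]$, and the mode equation is $(\lambda^2+\lambda\tilde K+M)b=0$. To leading order $x$ is Gaussian on the tangent plane. The terms in $p$ and $\tilde\xi_0$ have variance $-T\,b\cdot Mb/\lambda^2$. The term in $x$ has variance $(T/\lambda^2)[b\cdot Mb+(\hat n\cdot b)^2/|\hat n\cdot M^{-1}\hat n|]$. The covariance with $\hat n\cdot p$ is $T\,\hat n\cdot b$. The correlation coefficient is thus $\kappa$, and the mean of $\hat n\cdot p\,\mathbf 1\{a_+>0\}$ is $\kappa(T/2\pi)^{1/2}$.
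\bibitem{demasi} A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys. {\bf 55}, 787 (1989).
\bibitem{holley} R. Holley and D. Stroock, Commun. Math. Phys. {\bf 115}, 553 (1988).
\bibitem{foot4} Here we assume a piecewise analytic phonon spectral density. Packets that avoid its singular frequencies are then admissible in Eq.~(\ref{eps}), and they are dense among the propagating waves coupled to the core. The coupling has finite rank, so the wave operators are complete (Kato-Birman theorem): the band part of the motion tends to a free wave of the same energy. See M. Reed and B. Simon, {\it Scattering Theory} (Academic, New York, 1979).
\bibitem{slater} N. B. Slater, {\it Theory of Unimolecular Reactions} (Cornell University Press, Ithaca, 1959).
\bibitem{slowmode} N. Agmon and J. J. Hopfield, J. Chem. Phys. {\bf 78}, 6947 (1983); H. Sumi and R. A. Marcus, ibid. {\bf 84}, 4894 (1986); A. M. Berezhkovskii and V. Yu. Zitserman, Physica A {\bf 166}, 585 (1990).
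\bibitem{life} B. Sun et al., Phys. Rev. Lett. {\bf 92}, 185503 (2004); K. K. Kohli et al., ibid. {\bf 96}, 225503 (2006).
\end{thebibliography}
\end{document}
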